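# Compactly supported potentials with prescribed embedded eigenvalues for relativistic and fractional Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_V=(-\Delta+m^2)^s-m^{2s}+V$ on $L^2(\mathbb R^d)$, where $d\ge1$, $m\ge0$ and $0<s<1$. We determine all possible positive point spectra of $H_V$ for real $V\in C_c^\infty$. There are always finitely many positive eigenvalues, counted with multiplicity. Conversely, every finite set of positive numbers, with arbitrary finite multiplicities, is exactly the positive point spectrum for a radial potential supported in an arbitrarily small ball.

## 1. Introduction

Fix $d\ge1$, $m\ge0$, $0<s<1$, and put
$$\Psi(z)=(z+m^2)^s-m^{2s},\qquad T=\Psi(-\Delta),\qquad H_V=T+V .$$
For real, bounded, decaying $V$, the operator $H_V$ is self-adjoint on $H^{2s}(\mathbb R^d)$ and has essential spectrum $[0,\infty)$. Positive eigenvalues are therefore embedded. The relativistic operator is the case $s=\frac12$.

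**Previous results.** For $-\Delta+V$, the von Neumann–Wigner potential is $O(1/|x|)$ and produces a positive eigenvalue. Kato [K] proved that bounded potentials which are $o(1/|x|)$ produce none. For some higher-order differential operators, there are examples with $V\in C_c^\infty$ [FSWY]. For the nonlocal operators above, the best results I know are the following.

- Lőrinczi and Sasaki [LS, Theorem 2.1] treat $s=\frac12$, $m\ge146$ and $d=1$, with a corollary for $d=3$. They construct a smooth real $V=O(1/|x|)$ with the eigenvalue $\sqrt{1+m^2}-m$. They note that their method does not extend to $m=0$.
- Cuenin [C, Theorem 1.4] treats $s=\frac12$, $m>0$ and any one $\lambda>0$. He constructs smooth real potentials with $|V_n(x)|\lesssim(n+|x'|^2+|x_d|)^{-1}$ and eigenvalue $\lambda$. This bound is still of Coulomb size in one direction.
- Ishida, Lőrinczi and Sasaki [ILS] exclude positive eigenvalues under smallness or virial conditions. For a class of potentials containing $C_c^\infty$, they show that nonzero eigenvalues have finite multiplicity and can accumulate only at $0$.

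Zilberberg, Cakoni and Vogelius [ZCV] state in 2026 that, for the fractional Laplacian, it is not known whether embedded eigenvalues are absent, even for compactly supported potentials.

**New results.**

**Theorem 1.** *Let $d\ge1$, $m\ge0$ and $0<s<1$.*

*(a) Let $\lambda_1,\dots,\lambda_p>0$ be distinct, let $\mu_1,\dots,\mu_p$ be positive integers, and let $R>0$. There is a real radial $V\in C^\infty(\mathbb R^d)$, supported in $\{|x|\le R\}$, such that the positive eigenvalues of $H_V$ are exactly $\lambda_1,\dots,\lambda_p$, and $\lambda_j$ has multiplicity exactly $\mu_j$.*

*(b) For every real $V\in C_c^\infty(\mathbb R^d)$, the operator $H_V$ has finitely many positive eigenvalues, counted with multiplicity.*

Part (a) replaces the decay rates of [LS] and [C] by compact support. It covers the massless case and all orders $s\in(0,1)$, and it prescribes the whole positive point spectrum. In particular, the analogue of Kato's theorem fails for every $0<s<1$, which answers the question in [ZCV]. Part (b) shows that nothing else can occur.

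For a single eigenvalue there is also an explicit example that does not change sign.

**Proposition 2.** *If $s\le\frac12$, then every $\lambda>0$ is an eigenvalue of $H_V$ for some radial $V\in C_c^\infty(\mathbb R^d)$ with $V\le0$.*

Unlike Cuenin's potentials, ours are not small in $L^\infty$. Remark 2.3 shows that in general they cannot be.

**Method.** We first create a highly degenerate zero-energy level using thin concentric shells (§4). We then shrink the potential and split this level into the prescribed energies (§5). Both steps use the transversality method of Arnold and Colin de Verdière [CdV]. The shells act like point interactions; compare [MS]. Finally we remove all unwanted eigenvalues by a Fermi golden rule and Baire category argument (§6), in the spirit of [AHS].

Since $H_V$ commutes with complex conjugation, we work with real functions. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $B_R=\{|x|<R\}$. Radial functions are identified with functions of $r=|x|$, and $\mathcal D_R=C_c^\infty((0,R);\mathbb R)$.

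## 2. Green's functions and compactness

In this section we work in $\mathbb R^n$, for any $n\ge1$. Given $\lambda>0$, define $k>0$ by $\Psi(k^2)=\lambda$, and put $E=\lambda+m^{2s}$ and $\gamma=1/\Psi'(k^2)$.

On $\mathbb C\setminus(-\infty,0]$, the function $(\zeta^s-E)^{-1}$ has one pole, at $k^2+m^2$, with residue $\gamma$. Cauchy's formula on a keyhole contour gives the standard splitting
$$\frac1{\Psi(z)-\lambda}=\frac{\gamma}{z-k^2}+\int_0^\infty\frac{w(t)\,dt}{z+m^2+t},\qquad w(t)=\frac{\sin\pi s}{\pi}\,\frac{t^s}{|t^se^{i\pi s}-E|^2}.$$
Here $0<w(t)\le C\min(t^s,t^{-s})$, locally uniformly in $\lambda>0$.

Let $Y_\tau$ be the kernel of $(-\Delta+\tau)^{-1}$. Let $\Gamma$ be the real part of the outgoing fundamental solution of $-\Delta-k^2$, so that $\hat\Gamma=\mathrm{p.v.}\,(|\xi|^2-k^2)^{-1}$. Put
$$S=\int_0^\infty Y_{m^2+t}\,w(t)\,dt,\qquad G=\gamma\Gamma+S .$$
Since $\|Y_\tau\|_1=1/\tau$, the function $S$ is positive, radially decreasing and integrable, and it depends continuously on $\lambda>0$ in $L^1$. Also $G\in L^1+L^\infty$.

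Let $\Omega(x)$ be the mean of $e^{ik\omega\cdot x}$ over unit vectors $\omega$. For compactly supported radial $f$, the value of $\hat f$ on $|\xi|=k$ is $\langle\Omega,f\rangle$, and $\Omega*f=\langle\Omega,f\rangle\Omega$.

**Lemma 2.1.** *Let $f\in L^2$ be supported in $\overline{B_R}$. The equation $(T-\lambda)u=f$ has a solution $u\in H^{2s}$ if and only if $\hat f=0$ on $|\xi|=k$. In that case*
$$u=G*f=\gamma\phi+S*f,$$
*where $\phi=\Gamma*f$ is supported in $\overline{B_R}$ and $\|\phi\|_{H^2}\le C_R(1+k^2)\|f\|_2$.*

*Proof.* The first assertion holds because $\hat f$ is smooth and $\Psi(|\xi|^2)-\lambda$ vanishes simply on the sphere.

Suppose $\hat f$ vanishes there, and define $\phi\in H^2$ by $\hat\phi=\hat f/(|\xi|^2-k^2)$. Outside $\overline{B_R}$, $\phi$ is an $L^2$ solution of the Helmholtz equation, so it vanishes there by Rellich's uniqueness theorem. Hence $\Gamma*f=\Gamma*(-\Delta-k^2)\phi=\phi$, and the splitting gives the formula for $u$.

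Integration by parts gives
$$2\|\partial_1\phi\|_2^2=\langle f,(2x_1\partial_1+1)\phi\rangle,\qquad \|\phi\|_2\le2R\|\partial_1\phi\|_2 .$$
Thus $\|\phi\|_2\le4R^2\|f\|_2$. The $H^2$ bound follows from $-\Delta\phi=k^2\phi+f$. ∎

**Lemma 2.2.** *Let $V_i\to V$ in $L^\infty$, with supports in $\overline{B_R}$. Suppose $H_{V_i}u_i=\lambda^{(i)}u_i$, $\|u_i\|_2=1$, and $0<\lambda^{(i)}\to\lambda\in[0,\infty)$. Then a subsequence of $u_i$ converges in $L^2$ to an eigenfunction of $H_V$ with eigenvalue $\lambda$. If $\lambda>0$, it also converges in $L^1$.*

*Proof.* Apply Lemma 2.1 to $f_i=-V_iu_i$. The $\phi_i$ are bounded in $H^2$ and supported in $\overline{B_R}$, so a subsequence converges in $H^{2-2s}$. We have
$$\hat u_i=\frac{|\xi|^2-k_i^2}{\Psi(|\xi|^2)-\Psi(k_i^2)}\,\hat\phi_i .$$
These multipliers converge almost everywhere. By the mean value theorem they are bounded by $C(1+|\xi|)^{2-2s}$. So $u_i$ converges in $L^2$, and the limit is an eigenfunction because $T$ is closed. If $\lambda>0$, both terms of $u_i=\gamma_i\phi_i+S_i*f_i$ converge in $L^1$. ∎

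**Proof of Theorem 1(b).** An orthonormal sequence has no convergent subsequence. So by Lemma 2.2, the total multiplicity of the eigenvalues in any interval $(0,C]$ is finite.

The usual virial argument bounds the eigenvalues from above. If $H_Vu=\lambda u$ and $u_a(x)=u(ax)$, then
$$\langle u,[\Psi(-\Delta)-\Psi(-a^{-2}\Delta)]u_a\rangle=\langle u,[V(a\,\cdot)-V]u_a\rangle .$$
Dividing by $a-1$ and letting $a\to1$ gives $2\langle u,(-\Delta)\Psi'(-\Delta)u\rangle=\langle u,(x\cdot\nabla V)u\rangle$. Since $z\Psi'(z)\ge s\Psi(z)$, we get $\lambda\le\sup\big(V+\frac1{2s}x\cdot\nabla V\big)$. ∎

**Proof of Proposition 2.** Choose $a>0$ such that $\Omega=0$ on $|x|=a$, and let $\sigma_a$ be the normalized measure on this sphere. Let $f=\eta_\varepsilon*\sigma_a$, where $\eta_\varepsilon\ge0$ is a radial mollifier supported in $B_\varepsilon$. Then $\hat f=0$ on $|\xi|=k$. So $u=G*f$ is smooth, belongs to $H^{2s}$, and solves $(T-\lambda)u=f$.

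For large $t$ we have $w(t)\ge ct^{-s}$. If $d=1$ and $s\le\frac12$, this gives $S(0)=\infty$. If $d\ge2$, integrating over $|x|^{-2}\le t\le2|x|^{-2}$ gives $S(x)\ge c|x|^{2s-d}$ near $0$. In both cases the lower semicontinuous function $S*\sigma_a$ equals $+\infty$ on $|x|=a$.

The function $\Gamma*\sigma_a$ is bounded. Hence $u>0$ on $\operatorname{supp}f$ for small $\varepsilon$. Take $V=-f/u$ there and $V=0$ elsewhere. ∎

**Remark 2.3.** Let $d=1$ and $m>0$. If $V$ is bounded with compact support and $\lambda>0$ is an eigenvalue, then
$$\|V\|_\infty\ge\inf_{\xi\in\mathbb R}|\Psi((\xi+im/2)^2)-\lambda|>0 .$$
Indeed, $e^{ax}S\in L^1$ for $|a|<m$, so the eigenfunction satisfies $e^{ax}u\in L^2$. Continue the Fourier-transformed equation to $\operatorname{Im}\xi=m/2$ and apply Plancherel's theorem.

## 3. Reductions and a transversality lemma

### Radial sectors

Let $P$ be a homogeneous harmonic polynomial of degree $\ell$ on $\mathbb R^d$. By Bochner's relation [SW, Ch. IV, §3], a radial Fourier multiplier acts on $P(x)v(|x|)$ as it acts on the radial function $v$ in $\mathbb R^{d+2\ell}$. So for radial $V$, the operator $H_V$ is a direct sum of copies of the radial parts of $H_V$ in $\mathbb R^n$, $n\in\mathcal N$, where
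$$\mathcal N=\{d,d+2,\dots\}\ \text{ if }d\ge2,\qquad \mathcal N=\{1,3\}\ \text{ if }d=1 .$$
Put $q=d$ if $d\ge2$, and $q=3$ if $d=1$. Then $q\ge2$, and the sector $n=q$ occurs exactly once. All our eigenfunctions will lie in this sector.

### Transversality

We identify bounded symmetric operators with their quadratic forms. We say that finite-dimensional subspaces *converge* to $\mathcal K$ if they have bases converging to a basis of $\mathcal K$.

Let $A_0$ be a bounded symmetric Fredholm operator with kernel $\mathcal K$. Let $P$ be the orthogonal projection onto $\mathcal K$, and $P'=1-P$. For symmetric $A$ near $A_0$, the operator $P'AP'$ is invertible on $\mathcal K^\perp$. On $\mathcal K$ define
$$\mathcal E(A)=1-(P'AP')^{-1}P'A,\qquad \mathcal F(A)=PA\,\mathcal E(A)\in\operatorname{Sym}(\mathcal K).$$
These maps are smooth, $\mathcal E(A_0)$ is the inclusion, and
$$\ker A=\mathcal E(A)\ker\mathcal F(A),\qquad \mathcal F(A_0+B)=PBP+O(\|BP\|^2).\tag{3.1}$$

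**Lemma 3.1.** *Let $A_1,\dots,A_p$ be bounded symmetric Fredholm operators with kernels $\mathcal K_j$ and kernel projections $P_j$. Let $B_j(W)$ be bounded symmetric operators depending linearly on $W$ in a finite-dimensional space $\mathcal W$. Assume that*
$$L:\mathcal W\to\bigoplus_j\operatorname{Sym}(\mathcal K_j),\qquad L(W)=(P_jB_j(W)P_j)_j,$$
*is onto.*

*(i) Let $A_{j,\varepsilon}(W)$ be symmetric and continuous in $W$. Suppose it converges in norm to $A_j+B_j(W)$ as $\varepsilon\to0$, uniformly for $W$ near $0$. Then there are $W_\varepsilon\to0$ such that $\ker A_{j,\varepsilon}(W_\varepsilon)$ converges to $\mathcal K_j$ for every $j$.*

*(ii) If $L(W)=0$, there is a curve $W_t=tW+o(t)$ in $\mathcal W$ such that $\ker(A_j+B_j(W_t))$ converges to $\mathcal K_j$ for every $j$ as $t\to0$.*

*Proof.* The map $\Phi(W)=(\mathcal F_j(A_j+B_j(W)))_j$ satisfies $\Phi(0)=0$ and $d\Phi(0)=L$. The implicit function theorem and (3.1) give (ii).

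For (i), let $\iota$ be a smooth local right inverse of $\Phi$ with $\iota(0)=0$, and put $\Phi_\varepsilon=(\mathcal F_j\circ A_{j,\varepsilon})_j$. Then $\Phi_\varepsilon\circ\iota$ converges uniformly to the identity on a small ball. By Brouwer's theorem it has a zero $y_\varepsilon$, and $y_\varepsilon\to0$. Take $W_\varepsilon=\iota(y_\varepsilon)$ and use (3.1). ∎

For a bounded radial set $U\subset\mathbb R^q$, let $X(U)$ be the space of radial functions in $L^2(U)$. Convolution with a locally integrable radial kernel $K$ is a compact symmetric operator on $X(U)$, which we also denote by $K$. For bounded radial $V$, let $A(K,V)$ be the form
$$\int Vu^2+2\int uf-\langle f,Kf\rangle,\qquad(u,f)\in X(U)\oplus X(U).$$
It is Fredholm, because $A(0,V)$ is invertible. Its kernel is $\{(u,-Vu):u\in\ker(1+KV)\}$.

Finite-dimensional spaces $Z_1,\dots,Z_p\subset X(B_R)$, with bases $(u_{j,a})_a$, *have independent products* if the whole family
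$$\{u_{j,a}u_{j,b}:\ 1\le j\le p,\ a\le b\}$$
is linearly independent. This does not depend on the bases, and it is stable under small $L^2$ perturbations of them. By duality, it holds exactly when $W\mapsto\big(\int Wu^2\big|_{Z_j}\big)_j$ maps some finite-dimensional $\mathcal W\subset\mathcal D_R$ onto $\bigoplus_j\operatorname{Sym}(Z_j)$.

## 4. A highly degenerate level at zero energy

We work in $\mathbb R^q$. Let $I(x)=c_{q,s}|x|^{2s-q}>0$ be the Riesz kernel, so that $\hat I=|\xi|^{-2s}$.

**Proposition 4.1.** *For every $D$ there are $Q\in\mathcal D_1$ and $c\in\{0,1\}$ with the following property. If $K_0$ is convolution with the kernel $I(x)+c$, then $Z=\ker(1+K_0Q)\subset X(B_1)$ has dimension at least $D$, has independent products, and satisfies $\int Qu=0$ for all $u\in Z$.*

We need two lemmas.

**Lemma 4.2.** *For every $D$ there is $M$ with the following property. For every real $M\times M$ matrix $g$ with zero diagonal, some principal submatrix of $g$, with suitable real numbers $\beta_a$ placed on its diagonal, has nullity at least $D$.*

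*Proof.* Take $M$ so large that the indices split into sets $P_1,\dots,P_D$ with $|P_i|\ge i+\sum_{l>i}|P_l|$. We inductively choose independent vectors $z^i$, sets $\Sigma_i\subset P_i$, and numbers $\beta_a$ for $a\in\Sigma_i$.

At step $i$, consider the vectors $z$ supported in $\Sigma_1\cup\dots\cup\Sigma_{i-1}\cup P_i$ that satisfy
$$(gz)_a+\beta_az_a=0\quad(a\in\Sigma_l,\ l<i),\qquad (gz)_a=0\quad(a\in P_l,\ l>i).$$
They form a space of dimension at least $i$. Choose $z^i$ in it, independent of $z^1,\dots,z^{i-1}$. Put $\Sigma_i=\{a\in P_i:z^i_a\ne0\}$, and $\beta_a=-(gz^i)_a/z^i_a$ for $a\in\Sigma_i$.

For $a\in\Sigma_l$ with $l>i$, both $z^i_a$ and $(gz^i)_a$ vanish. So every $z^i$ is a null vector of the resulting matrix on $\bigcup_l\Sigma_l$. ∎

Let $g(r,r')$ be the mean of $I(x-y)$ over $|x|=r$, $|y|=r'$. Thus
$$g(r,r')=C\int_0^\pi\big((r-r')^2+4rr'\sin^2\tfrac\theta2\big)^{s-q/2}\sin^{q-2}\theta\,d\theta .$$
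This function is symmetric, real analytic for $r\ne r'$, and locally integrable in $r>0$. Near a diagonal point $(r_0,r_0)$ with $r_0>0$, it behaves as follows.

- **(S1)** If $s\le\frac12$, then $g(r,r')\to\infty$ as $(r,r')\to(r_0,r_0)$.
- **(S2)** If $s>\frac12$, then $g$ is continuous, and $g(r,r_0)=g(r_0,r_0)-(\kappa+o(1))|r-r_0|^{2s-1}$ as $r\to r_0$, where $\kappa>0$.

On the diagonal the integrand is comparable to $\theta^{2s-2}$ near $0$. So (S1) follows from Fatou's lemma, and the continuity in (S2) from dominated convergence.

For the expansion in (S2), take out the smooth factor $(rr_0)^{s-q/2}$, put $\delta=|r-r_0|/\sqrt{rr_0}$, and substitute $\theta=\delta y$. By dominated convergence, the remaining integral differs from its value at $\delta=0$ by
$$\delta^{2s-1}\Big(\int_0^\infty\big[(1+y^2)^{s-q/2}-y^{2s-q}\big]y^{q-2}\,dy+o(1)\Big).$$
A dominating function is $C\min(y^{2s-2},y^{2s-4})$, and the last integral is negative.

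**Lemma 4.3.** *Let $0<r_1<\dots<r_M<1$ and $g_a=g(\cdot,r_a)$. The products $g_ag_b$, $a\le b$, are linearly independent on $(0,1)\setminus\{r_1,\dots,r_M\}$.*

*Proof.* Write a linear relation as $\alpha g_M^2+2Bg_M+C=0$. Here $\alpha$ is a constant, $B=\sum_{a<M}b_ag_a$, and $C$ is a quadratic form in $g_1,\dots,g_{M-1}$. Both $B$ and $C$ are analytic near $r_M$.

Suppose $\alpha\ne0$. Then $(\alpha g_M+B)^2=B^2-\alpha C$ extends analytically across $r_M$. This contradicts (S1) if $s\le\frac12$. If $s>\frac12$, then (S2) shows that the left side equals
$$\text{const}+(\kappa'+o(1))|r-r_M|^\vartheta,\qquad \kappa'\neq0,\quad\vartheta\in\{2s-1,\,4s-2\}\subset(0,2),$$
with the same $\kappa'$ on both sides of $r_M$. No analytic function behaves in this way. So $\alpha=0$.

If $B\not\equiv0$ near $r_M$, then $g_M=-C/(2B)$ is meromorphic near $r_M$. Being locally integrable, it is analytic there, contradicting (S1) or (S2). So $B\equiv0$ near $r_M$.

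If some $b_a\ne0$, take the largest such $a$. By analyticity, $B=0$ on $(r_a,1)$. So immediately to the right of $r_a$, the function $g_a$ agrees with a function analytic at $r_a$. This again contradicts (S1) or (S2). Hence all $b_a=0$. What remains is $C=0$, and induction on $M$ finishes the proof. ∎

**Proof of Proposition 4.1.**

*Step 1: the limiting model.* By Lemma 4.2, there are distinct radii $r_1,\dots,r_M\in(0,1)$ and real $\beta_a$ such that the symmetric matrix
$$\mathsf M_{ab}=g(r_a,r_b)\quad(a\ne b),\qquad \mathsf M_{aa}=\beta_a,$$
has nullity at least $D+1$.

By Lemma 4.3, there is a finite-dimensional $\mathcal W\subset C_c^\infty((0,1)\setminus\{r_a\})$ such that $W\mapsto(\int Wg_ag_b\,dx)_{a,b}$ maps onto the symmetric matrices. Let $U\subset B_1$ be a compact radial set that contains the supports of all $W\in\mathcal W$ and avoids the spheres $|x|=r_a$.

On $\mathcal H=X(U)\oplus X(U)\oplus\mathbb R^M$, consider the form
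$$\mathcal A(W)[u,f,z]=\int Wu^2+2\int uf-\langle f,If\rangle-2\sum_az_a\int g_af-z\cdot\mathsf Mz .$$
The operator $\mathcal A(0)$ is Fredholm. Its kernel consists of the triples $(\sum_az_ag_a,\,0,\,z)$ with $\mathsf Mz=0$. By the choice of $\mathcal W$, the surjectivity hypothesis of Lemma 3.1 holds with $p=1$.

*Step 2: smooth shells.* Let $\rho_a$ be a smooth radial probability density supported in the shell $\big||x|-r_a\big|\le\varepsilon$. If $s>\frac12$, let $\omega_\varepsilon$ be the largest oscillation of $g$ on the squares $[r_a-\varepsilon,r_a+\varepsilon]^2$. Otherwise let $\omega_\varepsilon=0$. Put
$$\eta=(\varepsilon+\omega_\varepsilon)^{1/2}\to0,\qquad D_a=I*\rho_a-\beta_a+\eta .$$
For $u,f\in X(U)$ and radial $h_a\in L^2(\rho_a\,dx)$, put $F=f+\sum_a\rho_ah_a$ and
$$\mathcal B_\varepsilon(W)[u,f,h]=\int Wu^2+2\int uf-\langle F,I*F\rangle+\sum_a\int D_ah_a^2\rho_a .$$

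Write $h_a=z_a+h_a'$, with $z_a$ constant and $\int h_a'\rho_a=0$. This splits the space as $\mathcal H\oplus\mathcal H'_\varepsilon$. The terms of $\mathcal B_\varepsilon$ that involve only shell $a$ add up to $-(\beta_a-\eta)z_a^2+\mathcal C_a[h_a']$, where
$$\mathcal C_a[h']=\frac12\iint g(|x|,|y|)\big(h'(x)-h'(y)\big)^2\rho_a(x)\rho_a(y)\,dx\,dy-(\beta_a-\eta)\|h'\|^2 .$$
If $g$ is replaced by $1$, the first term equals $\|h'\|^2$.

We claim that for small $\varepsilon$,
$$D_a\ne0\text{ on shell }a,\qquad\|\mathcal C_a^{-1}\|=O(\varepsilon^{-1/2}).\tag{4.1}$$
If $s\le\frac12$, then (S1) gives $D_a\ge1$ on the shell and $\mathcal C_a\ge1$. If $s>\frac12$, both the function $D_a$ on the shell and the operator $\mathcal C_a$ differ by $O(\omega_\varepsilon)=O(\eta^2)$ from the constant $g(r_a,r_a)-\beta_a+\eta$. For small $\varepsilon$, this constant has modulus at least $\eta\ge\varepsilon^{1/2}$. This proves (4.1).

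The interactions of a shell with $U$, or with another shell, involve $g$ only at a fixed distance from the diagonal. There $g$ is Lipschitz. Therefore
$$\mathcal B_\varepsilon(W)=\begin{pmatrix}\mathcal A(W)+O(\eta)&O(\varepsilon)\\ O(\varepsilon)&\bigoplus_a\mathcal C_a+O(\varepsilon)\end{pmatrix},$$
with errors independent of $W$. By (4.1), the lower right block is invertible, and the Schur complement on $\mathcal H$ is $\mathcal A(W)+O(\eta)+O(\varepsilon^{3/2})$.

Apply Lemma 3.1(i) to this Schur complement. We obtain $W_\varepsilon\in\mathcal W$ such that $\ker\mathcal B_\varepsilon(W_\varepsilon)$ projects isomorphically onto a subspace of $\mathcal H$ that converges to $\ker\mathcal A(0)$. For small $\varepsilon$, put
$$Q=W_\varepsilon-\sum_a\rho_a/D_a\in\mathcal D_1 .$$
With $v=I*F$, the equations for $\ker\mathcal B_\varepsilon(W_\varepsilon)$ read
$$u=v|_U,\qquad f=-W_\varepsilon v,\qquad h_a=v/D_a .$$
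They give $F=-Qv$, and they identify this kernel with $Z'=\ker(1+IQ)\subset X(B_1)$.

So $\dim Z'\ge D+1$. The restrictions of $Z'$ to $U$ converge to $\{\sum z_ag_a:\mathsf Mz=0\}$. Hence $Z'$ has independent products once $\varepsilon$ is small. Fix such an $\varepsilon$.

*Step 3: the mean-zero condition.* If $\int Qu=0$ on $Z'$, take $c=0$. Otherwise take $c=1$, and choose $u_0\in Z'$ such that $f_0=-Qu_0$ has nonzero integral.

Suppose $u=I*f+\int f$ with $f=-Qu$. Then
$$\langle u_0,f\rangle=\langle f_0,u\rangle=\langle u_0,f\rangle+\int f_0\int f,$$
so $\int f=0$. Hence $Z=\{u\in Z':\int Qu=0\}$. This subspace has dimension at least $D$ and inherits independent products. ∎

## 5. Splitting the level into the prescribed energies

Fix the data of Theorem 1(a). Write $G_j,\Omega_j,k_j,E_j$ for the objects of §2 in $\mathbb R^q$ at energy $\lambda_j$.

**Definition.** A potential $V\in\mathcal D_R$ is *admissible* if, for some $c'\in\mathbb R$, the spaces
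$$Z_j=\ker\big(1+(G_j+c'\Omega_j)V\big)\subset X(B_R),\qquad j=1,\dots,p,$$
have dimensions $\mu_j+1$ and have independent products.

We extend each $u\in Z_j$ to $\mathbb R^q$ by its integral equation. By Lemma 2.1, the radial eigenspace of $H_V$ in $\mathbb R^q$ at $\lambda_j$ is
$$Z_j^0=\{u\in Z_j:\langle\Omega_j,Vu\rangle=0\}.\tag{5.1}$$
For admissible $V$, its dimension is therefore $\mu_j$ or $\mu_j+1$.

**Proposition 5.1.** *Admissible potentials exist.*

*Proof.* Take $Q,c,K_0,Z$ from Proposition 4.1, with $D=\sum_j(\mu_j+1)$.

For $u\in Z$, the function $f=-Qu$ is radial with integral zero, so $\hat f(\xi)=O(|\xi|^2)$. Hence the extension $u=I*f$ lies in $L^2(\mathbb R^q)$, and
$$\|u\|_*^2=(2\pi)^{-q}\int|\xi|^{-4s}|\hat f|^2\,d\xi$$
is a positive definite form on $Z$.

*Step 1: the rescaled Green's operators.* Let $K_{j,\varepsilon}$ be the operator on $X(B_1)$ with kernel $\varepsilon^{q-2s}G_j(\varepsilon x)+c\,\Omega_j(\varepsilon x)$. We claim that, for $u$ and $f$ as above,
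$$\begin{gathered}\|K_{j,\varepsilon}-K_0\|\to0,\qquad\|(K_{j,\varepsilon}-K_0)f\|=O(\varepsilon^{2s}),\\ \varepsilon^{-2s}\langle f,(K_{j,\varepsilon}-K_0)f\rangle\to E_j\|u\|_*^2 .\end{gathered}\tag{5.2}$$

Using a radial cutoff equal to $1$ near $\{|\xi|\le k_j\}$, write
$$\hat G_j-|\xi|^{-2s}=\hat\Theta+|\xi|^{-4s}b(\xi).$$
Here $\hat\Theta$ is a compactly supported radial distribution, so $\Theta$ is smooth and radial. The function $b$ is bounded and vanishes near $0$. Also $b(\xi)\to E_j$ at infinity, because $(|\xi|^2+m^2)^s-|\xi|^{2s}\to0$. So $K_{j,\varepsilon}-K_0$ is the sum of two operators:

1. convolution with $\varepsilon^{q-2s}\Theta(\varepsilon x)+c(\Omega_j(\varepsilon x)-1)$;
2. the Fourier multiplier $\varepsilon^{2s}|\xi|^{-4s}b(\xi/\varepsilon)$.

On $B_2$ the first kernel is $\varepsilon^{q-2s}\Theta(0)+O(\varepsilon^2)$. So the first operator tends to $0$ in norm. On functions of integral zero it is $O(\varepsilon^2)=o(\varepsilon^{2s})$.

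The multiplier is bounded by $C\min(|\xi|^{-2s},\varepsilon^{2s}|\xi|^{-4s})$. It therefore tends to $0$ in $L^1(\{|\xi|\le1\})$ and uniformly on $\{|\xi|\ge1\}$. This gives the first claim in (5.2).

Finally, $|\xi|^{-4s}\hat f\in L^1+L^2$, because $2-4s>-q$. This gives the second claim, and dominated convergence gives the third.

*Step 2: reduction to $Z$.* Let $\mathcal F$ be the reduction map of §3 at $A_0=A(K_0,Q)$, and identify $\ker A_0$ with $Z$. Choose a finite-dimensional $\mathcal W\subset\mathcal D_1$ such that $W\mapsto\int Wu^2$ maps onto $\operatorname{Sym}(Z)$. By (3.1) and (5.2),
$$\varepsilon^{-2s}\mathcal F\big(A(K_{j,\varepsilon},\,Q+\varepsilon^{2s}W)\big)[u]\longrightarrow\int Wu^2-E_j\|u\|_*^2,\tag{5.3}$$
uniformly for $W$ in bounded subsets of $\mathcal W$.

Fix a $\|\cdot\|_*$-orthonormal basis of $Z$. Choose $W_*\in\mathcal W$ so that $\int W_*u^2$ is diagonal in this basis, with the entry $E_j$ repeated $\mu_j+1$ times for each $j$, and all other entries zero.

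The $E_j$ are distinct and positive. So at $W=W_*$ the limit forms in (5.3) have kernels $\mathcal K_j$ of dimension $\mu_j+1$, spanned by disjoint parts of the basis. Hence the restriction map $\operatorname{Sym}(Z)\to\bigoplus_j\operatorname{Sym}(\mathcal K_j)$ is onto, and the $\mathcal K_j$ have independent products.

Apply Lemma 3.1(i) to (5.3) near $W_*$, and then use (3.1). We obtain $W_\varepsilon\to W_*$ such that, with $Q_\varepsilon=Q+\varepsilon^{2s}W_\varepsilon$, the space $\ker(1+K_{j,\varepsilon}Q_\varepsilon)$ converges to $\mathcal K_j$ for every $j$. For small $\varepsilon<R$, these spaces have dimensions $\mu_j+1$ and independent products.

*Step 3: scaling.* Put $V(x)=\varepsilon^{-2s}Q_\varepsilon(x/\varepsilon)$ and $c'=c\,\varepsilon^{2s-q}$. The map $u\mapsto u(\varepsilon\,\cdot)|_{B_1}$ is an isomorphism from $Z_j$ onto $\ker(1+K_{j,\varepsilon}Q_\varepsilon)$. So $V$ is admissible. ∎

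At this point each $\lambda_j$ is an eigenvalue of multiplicity at least $\mu_j$. It remains to remove any excess.

## 6. Removing unwanted eigenvalues

### Scattering solutions

Let $V\in\mathcal D_R$, $n\ge1$ and $\lambda>0$. A *solution* at energy $\lambda$ is a radial $\psi\in L^2_{\rm loc}(\mathbb R^n)$ such that
$$\psi=G*f+\kappa\Omega,\qquad f=-V\psi,\qquad\kappa\in\mathbb R .$$
Solutions belong to $L^2+L^\infty$. If $\kappa=\langle\Omega,f\rangle=0$, then $\psi\in\ker(H_V-\lambda)$ by Lemma 2.1. Otherwise we call $\psi$ a *scattering solution*.

**Lemma 6.1.** *There is a scattering solution $\psi$ with $\int\psi u=0$ for all radial eigenfunctions $u$ at $\lambda$. Moreover, if $\tilde V\in\mathcal D_R$ and $H_{\tilde V}v=\tilde\lambda v$ with $\tilde\lambda>0$, then*
$$(\tilde\lambda-\lambda)\int\psi v=\int(\tilde V-V)\psi v .\tag{6.1}$$

*Proof.* Work with radial $L^2$ functions on $B_R$. If some $u\in\ker(1+GV)$ has $\langle\Omega,Vu\rangle\ne0$, it extends to a scattering solution. Otherwise $\Omega$ is orthogonal to $V\ker(1+GV)=\ker(1+VG)$. The Fredholm alternative then solves $(1+GV)\psi=\Omega$, and this $\psi$ extends to a scattering solution.

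By Lemmas 2.1 and 2.2, the eigenspace is a finite-dimensional subspace of $L^1\cap L^2$. So we obtain the orthogonality by subtracting an eigenfunction.

For (6.1), put $y=(T-\lambda)v=(\tilde\lambda-\lambda-\tilde V)v$. Both $v$ and $y$ lie in $L^1\cap L^2$. We must show $\int\psi y=\int fv$.

Take radial $\chi,\tilde\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$, with $\chi=1$ near $|\xi|=k$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Write $\chi$ also for the corresponding Fourier multiplier. The function $\psi_2=(1-\chi)\psi$ lies in $H^{2s}$ and satisfies $(T-\lambda)\psi_2=(1-\chi)f$. Hence $\int\psi_2y=\int v\,(1-\chi)f$.

The function $\psi_1=\chi\psi$ is bounded. Let $\Xi$ be the Schwartz function with $\hat\Xi=\tilde\chi\,(\Psi(|\xi|^2)-\lambda)$. Then $\Xi*\psi_1=\chi f$, and Fubini's theorem gives
$$\int\psi_1y=\int\psi_1(\Xi*v)=\int v\,\chi f .$$
Add the two identities. ∎

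### Behaviour outside the support

Choose $R_1<R$ with $\operatorname{supp}V\subset(0,R_1)$. Let $\mathcal P$ be the algebra of functions that are holomorphic on $\operatorname{Re}r>R_1$, and continuous and polynomially bounded on its closure.

**Lemma 6.2.** *If a finite sum $\sum_\theta F_\theta(r)e^{i\theta r}$, with distinct real $\theta$ and $F_\theta\in\mathcal P$, vanishes on $(R_1,R)$, then every $F_\theta=0$.*

*Proof.* The sum vanishes on the whole half-plane. Suppose $\theta$ is the smallest index with $F_\theta\ne0$. Then $F_\theta(R_1+iy)$ decays exponentially as $y\to+\infty$. But for large $N$, the function $r^{-N}F_\theta$ is bounded, holomorphic and nonzero. So the logarithm of its modulus is integrable against $dy/(1+y^2)$ on the boundary. This is a contradiction. ∎

Put $\nu=n/2-1$, and write $\psi^\flat(r)=r^{(n-1)/2}\psi(r)$ for radial functions on $\mathbb R^n$. Define $h_\nu$ through the Hankel function:
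$$H^{(1)}_\nu(z)=\sqrt{2/(\pi z)}\;e^{i(z-\nu\pi/2-\pi/4)}h_\nu(z).$$
The classical expansion in the right half-plane is
$$h_\nu(z)=1+i\,\frac{4\nu^2-1}{8z}+O(|z|^{-2}),\qquad h_{\pm1/2}\equiv1 .\tag{6.2}$$
In particular, $h_\nu(kr)$ and $\overline{h_\nu(k\bar r)}$ belong to $\mathcal P$.

**Lemma 6.3.** *(i) Every solution satisfies*
$$\psi^\flat(r)=\operatorname{Re}\big(a\,e^{ikr}h_\nu(kr)\big)+\sigma(r),\qquad r>R_1,$$
*where $\sigma\in\mathcal P$ and $\sigma(r)\to0$ as $r\to+\infty$. The constant $a\in\mathbb C$ is nonzero exactly for scattering solutions.*

*(ii) A nonzero radial eigenfunction at $\lambda$ does not vanish identically on $r>R_1$. If $n=1$, no nonzero eigenfunction at $\lambda$, even or not, vanishes on $(R_1,\infty)$.*

*Proof.* (i) For $|x|\ge R_1$, the mean value property gives
$$\Gamma*f=\langle\Omega,f\rangle\Gamma,\qquad Y_\tau*f=\langle\Omega^\tau,f\rangle Y_\tau,$$
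where $\Omega^\tau>0$ is the spherical mean of $e^{\sqrt\tau\,\omega\cdot x}$. The functions $\Omega$ and $\Gamma$ are nonzero multiples of the real and imaginary parts of $r^{-\nu}H^{(1)}_\nu(kr)$. This gives the first term, and shows that $a=0$ exactly when $\kappa=\langle\Omega,f\rangle=0$.

With $\tau=m^2+t$ and the Macdonald function $\mathrm K_\nu$, the remaining term is
$$\sigma(r)=(S*f)^\flat(r)=(2\pi)^{-n/2}r^{1/2}\int_0^\infty w(t)\,\langle\Omega^\tau,f\rangle\,\tau^{\nu/2}\,\mathrm K_\nu(\sqrt\tau\,r)\,dt .$$
The formula $\mathrm K_\nu(z)=\int_0^\infty e^{-z\cosh y}\cosh(\nu y)\,dy$ gives $|\mathrm K_\nu(\sqrt\tau r)|\le\mathrm K_\nu(\sqrt\tau R_1)$ for $\operatorname{Re}r\ge R_1$. So $\sigma$ extends holomorphically, with $|\sigma(r)|\le|r|^{1/2}R_1^\nu\,(S*|f|)(R_1)$. Thus $\sigma\in\mathcal P$.

Since $S$ is radially decreasing and integrable, $S(x)=O(|x|^{-n})$. Hence $\sigma(r)\to0$ as $r\to+\infty$.

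(ii) Suppose a radial eigenfunction $u\ne0$ has compact support, and let $f=-Vu$. On the $\xi_1$-axis, $(\xi_1^2+m^2)^s=E+\hat f/\hat u$ would then be the restriction of a meromorphic function on $\mathbb C$. The singularity at $\xi_1=im$ makes this impossible, also when $m=0$.

If $n=1$, then for $x>R_1$ every eigenfunction satisfies
$$u(x)=\int_0^\infty w(t)\,\frac{e^{-\sqrt\tau x}}{2\sqrt\tau}\,\hat f(i\sqrt\tau)\,dt .$$
If this vanishes, uniqueness of the Laplace transform gives $\hat f(iy)=0$ for all $y>m$. So $f=0$, and therefore $u=0$. ∎

The next lemma is the golden rule condition. It allows us to destroy an unwanted eigenvalue while keeping $V$ admissible.

**Lemma 6.4.** *Let $V$ be admissible, and let $\Pi$ be the span of the functions $v^\flat\tilde v^\flat$ on $(0,R)$, where $v,\tilde v\in Z_j$ and $1\le j\le p$. Let $n\in\mathcal N$. Let $u\ne0$ be a radial eigenfunction and $\psi$ a scattering solution, both in $\mathbb R^n$ at energy $\lambda>0$. If $u^\flat\psi^\flat\in\Pi$, then $n=q$, $\lambda=\lambda_j$ for some $j$, and $\dim Z_j^0=\mu_j$.*

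*Proof.* Let $\mathcal J$ be the set of $j$ with $\dim Z_j^0=\mu_j$. For $j\notin\mathcal J$ we have $Z_j=Z_j^0$. For $j\in\mathcal J$, write $Z_j=Z_j^0\oplus\mathbb R\psi_j$, where $\psi_j$ is a scattering solution. Let $a\ne0$ and $a_j\ne0$ be the constants of Lemma 6.3 for $\psi$ and $\psi_j$.

The hypothesis gives
$$u^\flat\psi^\flat=\sum_{j\in\mathcal J}\big(c_j(\psi_j^\flat)^2+v_j^\flat\psi_j^\flat\big)+F,$$
where $c_j\in\mathbb R$, $v_j\in Z_j^0$, and $F$ is a sum of products $v^\flat\tilde v^\flat$ of eigenfunctions. By analyticity this holds for all $r>R_1$. There $u^\flat$, $v_j^\flat$ and $F$ belong to $\mathcal P$ and tend to $0$.

Letting $r\to\infty$, we see that the trigonometric polynomial $\sum_jc_j(\operatorname{Re}a_je^{ik_jr})^2$ tends to zero. So it vanishes identically, and all $c_j=0$.

Now compare the coefficients of $e^{ikr}$, using Lemma 6.2. The coefficient on the left is nonzero by Lemma 6.3(ii). So $k=k_j$ for some $j\in\mathcal J$, and with $\nu_0=q/2-1$,
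$$a\,h_\nu(kr)\,u^\flat(r)=a_j\,h_{\nu_0}(kr)\,v_j^\flat(r),\qquad r>R_1 .\tag{6.3}$$

The functions $u^\flat$ and $v_j^\flat$ are real, and the zeros of $u^\flat$ are isolated. So $a\,h_\nu(kr)/(a_jh_{\nu_0}(kr))$ is real for large $r$. By (6.2), $a/a_j$ is real and $\nu^2=\nu_0^2$. This forces $n=q$, unless $d=1$, $n=1$ and $q=3$.

In that last case $u$ is an even eigenfunction on $\mathbb R$, and $x\,v_j(|x|)$ is an odd one. By (6.3), the combination $u-(a_j/a)\,x\,v_j(|x|)$ vanishes on $(R_1,\infty)$. By Lemma 6.3(ii) it vanishes identically. Taking even parts gives $u=0$, a contradiction. ∎

### Reducing the number of eigenvalues

Let $n\in\mathcal N$, and let $\Lambda\subset(0,\infty)$ be compact. Let $N_{n,\Lambda}(V)$ be the number of eigenvalues in $\Lambda$ of the radial part of $H_V$ in $\mathbb R^n$, counted with multiplicity. By Lemma 2.2, it is finite and upper semicontinuous in $V$ with respect to the sup norm, on potentials supported in $\overline{B_R}$. The desired value is
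$$N^0_{n,\Lambda}=\sum_{\lambda_j\in\Lambda}\mu_j\quad\text{if }n=q,\qquad N^0_{n,\Lambda}=0\quad\text{if }n\ne q .$$

**Lemma 6.5.** *If $V$ is admissible and $N_{n,\Lambda}(V)>N^0_{n,\Lambda}$, then there are admissible $\tilde V$, arbitrarily close to $V$ in $C^\infty$, with $N_{n,\Lambda}(\tilde V)<N_{n,\Lambda}(V)$.*

*Proof.* Choose $\lambda\in\Lambda$ with $N_{n,\{\lambda\}}(V)>N^0_{n,\{\lambda\}}$. Take a corresponding radial eigenfunction $u\ne0$, and take $\psi$ from Lemma 6.1. By Lemma 6.4, $u^\flat\psi^\flat\notin\Pi$. Since $\Pi$ is finite-dimensional, there is $W\in\mathcal D_R$ with
$$\int_{\mathbb R^q}Wv\tilde v=0\quad(v,\tilde v\in Z_j,\ 1\le j\le p),\qquad\int_{\mathbb R^n}Wu\psi\ne0 .\tag{6.4}$$

Apply Lemma 3.1(ii) to the operators $A(G_j+c'\Omega_j,V)$, perturbing $V$ by elements of a finite-dimensional $\mathcal W\subset\mathcal D_R$. We choose $\mathcal W$ so that it contains $W$ and $L$ is onto, which is possible because the $Z_j$ have independent products. We obtain potentials $V_t=V+tW+o(t)$ that are admissible for small $t$.

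Put $N=N_{n,\Lambda}(V)$. Suppose that $N_{n,\Lambda}(V_t)\ge N$ along a sequence of nonzero $t\to0$. Choose $N$ orthonormal radial eigenfunctions of $H_{V_t}$ with eigenvalues in $\Lambda$. By Lemma 2.2, along a subsequence they converge in $L^1\cap L^2$ to $N$ orthonormal eigenfunctions of $H_V$ with eigenvalues in $\Lambda$. By the definition of $N$, the limits with eigenvalue $\lambda$ span the radial eigenspace at $\lambda$.

Let $v_t\to v$ be one of these sequences, with eigenvalues $\lambda(t)\to\lambda$. The identity
$$(\lambda(t)-\lambda)\langle v_t,v\rangle=\langle(V_t-V)v_t,v\rangle$$
gives $\lambda(t)-\lambda=O(t)$. By (6.1),
$$\frac{\lambda(t)-\lambda}{t}\int\psi v_t=\int\frac{V_t-V}{t}\,\psi v_t .$$
Since $\psi\in L^2+L^\infty$, we have $\int\psi v_t\to\int\psi v=0$. Hence $\int W\psi v=0$.

By linearity, $\int W\psi u=0$, contradicting (6.4). So $N_{n,\Lambda}(V_t)<N$ for all small $t\ne0$. ∎

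**Proof of Theorem 1(a).** Let $\mathcal M$ be the closure of the set of admissible potentials in the Fréchet space $\{V\in C^\infty(\mathbb R;\mathbb R):\operatorname{supp}V\subset[0,R]\}$. It is a complete metric space, and it is nonempty by Proposition 5.1. Each $V\in\mathcal M$ vanishes to infinite order at $0$, so $V(|x|)$ is smooth on $\mathbb R^d$.

By (5.1) and upper semicontinuity,
$$N_{q,\{\lambda_j\}}(V)\ge\mu_j\qquad\text{for all }V\in\mathcal M\text{ and all }j.$$

For $n\in\mathcal N$ and $\Lambda=[1/l,l]$ with $l\in\mathbb N$, consider the set $\{V\in\mathcal M:N_{n,\Lambda}(V)\le N^0_{n,\Lambda}\}$. It is open by upper semicontinuity. It is dense by finitely many applications of Lemma 6.5. By Baire's theorem, some $V\in\mathcal M$ lies in all these sets.

For this $V$, the sectors $n\ne q$ have no positive eigenvalues. The sector $q$, which occurs once, has exactly the positive eigenvalues $\lambda_j$, with multiplicities $\mu_j$. ∎
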